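# Arithmetical completeness of RCω without Kripke models or Solovay functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beklemishev proved that the reflection calculus RCω is sound and complete when its diamonds are read as the restricted and the full uniform reflection principles over Peano arithmetic. His proof embeds a Kripke model into arithmetic by means of infinitely many interacting Solovay functions. We give a short proof of the same theorem by induction on formulas. Each step uses one Rosser-style fixed point and a few inequalities in a distributive lattice. Gödel's second incompleteness theorem finishes the argument.

## 1. Introduction

### The theorem

We use the definitions of [4]. *Formulas* are built from variables and $\top$ by $\wedge$ and diamonds $\Diamond_\alpha$ with *indices* $\alpha\le\omega$. The calculus RCω has the following axioms and rules.

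1. $A\vdash A$; $\ A\vdash\top$; if $A\vdash B$ and $B\vdash C$, then $A\vdash C$.
2. $A\wedge B\vdash A$; $\ A\wedge B\vdash B$; if $A\vdash B$ and $A\vdash C$, then $A\vdash B\wedge C$.
3. If $A\vdash B$, then $\Diamond_\alpha A\vdash\Diamond_\alpha B$; $\ \Diamond_\alpha\Diamond_\alpha A\vdash\Diamond_\alpha A$.
4. $\Diamond_\beta\Diamond_\alpha A\vdash\Diamond_\alpha A$ and $\Diamond_\alpha\Diamond_\beta A\vdash\Diamond_\alpha A$, for $\alpha\le\beta$.
5. $\Diamond_\beta A\wedge\Diamond_\alpha B\vdash\Diamond_\beta(A\wedge\Diamond_\alpha B)$, for $\alpha<\beta$.
6. $\Diamond_\beta A\vdash\Diamond_\alpha A$, for $\alpha<\beta$.
7. $\Diamond_\omega A\vdash A$.

From now on, $A\vdash B$ means that this sequent is derivable.

The language of PA has symbols for all primitive recursive functions. A *numeration* is a bounded formula $\sigma(x)$ defining the axioms of a theory which, provably in PA, extends PA. Its provability predicate is $\Box_\sigma$. We write
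$$\sigma\le\tau\quad\text{for}\quad \mathrm{PA}\vdash\forall x\,(\Box_\tau x\to\Box_\sigma x),$$
so stronger theories are lower. We identify a sentence $\varphi$ with the standard numeration of $\mathrm{PA}+\varphi$, and $\top$ with that of PA. The numeration $\sigma\wedge\tau$ has as its axioms those of $\sigma$ together with those of $\tau$.

Let $T_n$ be the standard truth definition for $\Pi_{n+1}$-sentences, and let $\mathrm{Con}_n(\sigma)$ be the $\Pi_{n+1}$-sentence
$$\forall x\in\Pi_{n+1}\,(\Box_\sigma x\to T_n(x)).$$
Put $\Diamond_n\sigma=\mathrm{Con}_n(\sigma)$. Let $\Diamond_\omega\sigma$ be the standard numeration of $\mathrm{PA}+\{\mathrm{Con}_n(\sigma):n<\omega\}$, the full uniform reflection schema for $\sigma$. An *interpretation* is a map $f$ from formulas to numerations that commutes with $\top$, $\wedge$ and all $\Diamond_\alpha$. It is determined by its values on the variables.

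**Theorem** (Beklemishev [4, §7]). *For all formulas $A,B$ the following are equivalent:*

(i) $A\vdash B$;

(ii) *$f(A)\le f(B)$ for every interpretation $f$;*

(iii) *for every interpretation $f$, every theorem of $f(B)$ is a theorem of $f(A)$.*

### Previous proofs

To my knowledge, the only previous proof is the one in [4]. It builds a filtrated canonical Kripke model and then an irreflexive variant of it. By the recursion theorem it defines an infinite sequence of Solovay functions $h_n$ on this model, where $h_n$ has complexity $\Delta_{n+1}$. Each function follows the earlier ones and reacts to proofs about the limits of the later ones. The limits are analysed uniformly in $n$ inside PA, and two further inductions relate them to the interpretation.

For the fragment without $\Diamond_\omega$, completeness also follows from Dashkov's description [6] of the strictly positive fragment of GLP and Japaridze's completeness theorem [10]. The latter was simplified by Ignatiev [9] and Beklemishev [3]. These proofs also rest on Solovay's construction [14].

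De Jongh, Jumelet and Montagna [11] recast that construction using witness comparison and the diagonal lemma. Pakhomov [12] proved Solovay's theorem without fixed points. Becker and Sierra Miranda [1] recently replaced Kripke models by failed proof searches, for the logics GL and ER. None of these three papers treats RCω, whose formulas denote theories rather than sentences.

### What is new

The contribution is a new proof of the whole theorem. It uses no Kripke semantics, no Solovay functions or limit statements, and no earlier completeness theorem. Given $A$ and a bound on the finite indices, we construct one interpretation $f$ such that $f(A)$ is a true theory and, for every $B$ within the bound,
$$A\nvdash B\quad\Longrightarrow\quad f(A)\wedge f(B)\ \text{ proves the consistency of } f(A).$$
By Gödel's second theorem, $f(A)$ then cannot contain $f(B)$.

The idea is visible for $A=\Diamond_\omega p\wedge\Diamond_\omega q$ and $B=\Diamond_\omega(p\wedge q)$. List the reflection axioms of $f(A)$. By self-reference, let $f(p)$ say that the first false one, if there is one, is not about $f(q)$. Let $f(q)$ say that it is not about $f(p)$. Together these two theories prove all of $f(A)$, so $f(B)$ proves the consistency of $f(A)$. Moreover, $f(A)$ is true. If the first false axiom were about $f(p)$, say, then $f(p)$ would be true, and so would all its reflection principles.

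Several ingredients are known. The lattice of numerations is described in [5, §2]. Lemma 3 is a form of Rosser's witness comparison [13]. Lemma 5 is the first step of the ordered normal form of [6, 4]. Induction on the least index is familiar from the comparison of variable-free formulas in [2]. We prove what we need of these.

### Background used

Besides the truth of PA, we use only the following standard facts [7, 8].

- The usual arithmetization of syntax in PA, including provable $\Sigma_1$-completeness and the closure of $\Sigma_n$ under bounded quantification.
- The formula $T_n$ is $\Pi_{n+1}$. PA proves Tarski's conditions for it, its agreement with $T_m$ on $\Pi_{m+1}$ for $m\le n$, and $\pi\leftrightarrow T_n(\ulcorner\pi\urcorner)$ for each $\Pi_{n+1}$-sentence $\pi$. These formulas and proofs are produced primitive recursively, and PA verifies this.
- Gödel's second theorem: if $\sigma$ is a numeration of a consistent theory, that theory does not prove $\neg\Box_\sigma\bot$. Hence it does not prove $\mathrm{Con}_0(\sigma)$.

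## 2. The lattice of theories, and soundness

Write $\sigma\equiv\tau$ if $\sigma\le\tau\le\sigma$. Let $\sigma\vee\tau$ be the numeration whose axioms are the disjunctions of an axiom of $\sigma$ with an axiom of $\tau$. By the deduction theorem and propositional logic, its theorems are, provably in PA, the common theorems of $\sigma$ and $\tau$. So the numerations modulo $\equiv$ form a lattice with meet $\wedge$, join $\vee$, top $\top$ and bottom $\bot$.

This lattice is distributive, since $\sigma\vee(\tau\wedge\rho)$ and $(\sigma\vee\tau)\wedge(\sigma\vee\rho)$ have the same axioms. On sentences, $\le$ is provable implication and the lattice operations agree with the connectives. An empty meet is $\top$.

Call $\sigma$ *true* if all its theorems are true. If $\sigma$ is true, then so are $\Diamond_\alpha\sigma$ and every $\tau\ge\sigma$. A meet of true numerations is true.

Let $P_n$ be the class of numerations equivalent to a single $\Pi_{n+1}$-sentence, and let $P_\omega$ be the class of all numerations. The classes $P_\alpha$ increase with $\alpha$ and are closed under finite meets. Also $\Diamond_\alpha\sigma\in P_\alpha$.

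**Lemma 1.** *Let $\alpha\le\beta\le\omega$.*

(R1) *If $\sigma\le\tau$, then $\Diamond_\beta\sigma\le\Diamond_\alpha\tau$.*

(R2) $\Diamond_\alpha(\sigma\vee\tau)\equiv\Diamond_\alpha\sigma\vee\Diamond_\alpha\tau$.

(R3) *If $\nu\in P_\alpha$, then $\Diamond_\alpha\nu\le\nu$.*

*Proof.* For each $n$, PA proves
$$\begin{aligned}
&\mathrm{Con}_n(\sigma)\to\mathrm{Con}_m(\tau) &&\text{if } m\le n \text{ and } \sigma\le\tau,\\
&\mathrm{Con}_n(\sigma\vee\tau)\to\mathrm{Con}_n(\sigma)\vee\mathrm{Con}_n(\tau),\\
&\mathrm{Con}_n(\nu)\wedge\Box_\nu\pi\to\pi &&\text{if } \pi \text{ is a } \Pi_{n+1}\text{-sentence}.
\end{aligned}$$
The first and third implications are immediate from the definition of $\mathrm{Con}_n$. For the second, suppose that $\sigma$ and $\tau$ each prove a false $\Pi_{n+1}$-sentence. Then both prove the $\Pi_{n+1}$ prenex form of the disjunction of these sentences, and it is false.

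The inequality $\ge$ in (R2) follows from (R1). So the three implications give the lemma for finite indices.

For the index $\omega$, reason in PA. The proofs just described are uniform in $n,m,\pi$, so PA knows that they exist. The first implication gives (R1).

For (R2), an axiom of $\Diamond_\omega\sigma\vee\Diamond_\omega\tau$ either has an axiom of PA as a disjunct or has the form $\mathrm{Con}_l(\sigma)\vee\mathrm{Con}_m(\tau)$. The latter follows from $\mathrm{Con}_{\max(l,m)}(\sigma\vee\tau)$.

For (R3), any theorem of $\nu$ is equivalent to a $\Pi_{n+1}$-sentence $\pi$, for some $n$. By $\Sigma_1$-completeness, $\Box_\nu\pi$ is provable in PA. So $\mathrm{Con}_n(\nu)$ proves $\pi$. ∎

By (R1), the diamonds respect $\equiv$.

**Lemma 2.**

(a) *If $\chi\in P_\alpha$ and $\alpha<\beta$, then $\chi\wedge\Diamond_\beta\sigma\le\Diamond_\beta(\chi\wedge\sigma)$.*

(b) *Let $\nu\in P_\alpha$, and let $f,g$ be interpretations with $f(p)\vee\nu\equiv g(p)\vee\nu$ for all variables $p$. Then $f(C)\vee\nu\equiv g(C)\vee\nu$ for every formula $C$ whose indices are all $\ge\alpha$.*

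*Proof.* (a) As $\alpha$ is finite, we may take $\chi$ to be a $\Pi_{\alpha+1}$-sentence, and then $\neg\chi\in P_\beta$. From $\sigma\le(\chi\wedge\sigma)\vee\neg\chi$, Lemma 1 gives $\Diamond_\beta\sigma\le\Diamond_\beta(\chi\wedge\sigma)\vee\neg\chi$. Take the meet with $\chi$.

(b) Use induction on $C$. Distributivity handles conjunction. For $\beta\ge\alpha$, (R2) and (R3) give
$$\Diamond_\beta\sigma\vee\nu\equiv\Diamond_\beta(\sigma\vee\nu)\vee\nu .$$
So $\Diamond_\beta\sigma\vee\nu$ is determined by $\sigma\vee\nu$, which handles $\Diamond_\beta$. ∎

**Proof of (i)⇒(ii)⇒(iii).** Read $\vdash$ as $\le$. Groups 1 and 2 of the calculus hold in any lattice with a top. Groups 3, 6 and 7 are instances of (R1) and (R3). Group 4 follows from 3 and 6, and group 5 follows from Lemma 2(a). Thus (i) implies (ii). Since PA is true, (ii) implies (iii). ∎

## 3. Gluing interpretations

We first split a conjunction of reflection principles into pieces, of which at most one can fail.

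**Lemma 3 (splitting).** *Fix $\alpha\le\omega$ and $k\ge0$. For all numerations $\sigma_1,\dots,\sigma_k$ there are $\nu_1,\dots,\nu_k\in P_\alpha$ such that*

(S1) *$\nu_i\vee\nu_j\equiv\top$ for $i\ne j$;*

(S2) $\Diamond_\alpha\sigma_i\le\nu_i$;

(S3) $\bigwedge_i\nu_i\equiv\bigwedge_i\Diamond_\alpha\sigma_i$.

*Moreover, $\nu_i(x)$ has the form $N_i(\bar s,x)$, where $s$ is the code of $(\sigma_1,\dots,\sigma_k)$ and the bounded formula $N_i$ does not depend on $s$.*

*Proof.* In both cases below, $\nu_i$ says that the first failure, if there is one, does not concern $\sigma_i$.

*Case $\alpha=\omega$.* List the sentences $\mathrm{Con}_n(\sigma_i)$ in the lexicographic order of the pairs $(n,i)$. Let $\nu_i$ extend PA by the axioms
$$\Big(\bigwedge_{j}\bigwedge_{m<n}\mathrm{Con}_m(\sigma_j)\wedge\bigwedge_{j<i}\mathrm{Con}_n(\sigma_j)\Big)\to\mathrm{Con}_n(\sigma_i)\qquad(n<\omega).$$
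The disjunction of two such axioms for different pairs is a tautology, since the conclusion of the earlier one is a premise of the later one. This gives (S1), and (S2) is clear. By induction along the list, the $\nu_i$ together prove every sentence in it. With (S2) this gives (S3). These arguments are purely syntactic and go through in PA.

*Case $\alpha=n<\omega$.* Write $\mathrm{Con}_n(\sigma_i)$ as $\forall y\,\delta_i(y)$ with $\delta_i\in\Sigma_n$. Let $\nu_i$ be the sentence
$$\forall y\,\Big[\Big(\bigwedge_j\forall z<y\ \delta_j(z)\wedge\bigwedge_{j<i}\delta_j(y)\Big)\to\delta_i(y)\Big].$$
The premise and the conclusion are $\Sigma_n$ in PA, so $\nu_i\in P_n$. The negation of $\nu_i$ says that there is a lexicographically least pair $(y,j)$ with $\neg\delta_j(y)$, and that this pair has $j=i$. This gives (S1) and (S2). The least number principle gives (S3).

In both cases, "$x$ is an axiom of $\nu_i$" is a primitive recursive relation of $s$ and $x$. Let $N_i$ be its natural bounded definition, with the axioms of PA included for every $s$. ∎

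The next lemma contains all the self-reference in the construction.

**Lemma 4 (gluing).** *Let $\alpha\le\omega$ and $k\ge 0$, and let $A_1,\dots,A_k$ be formulas whose indices are all $\ge\alpha$. Let $f_0,\dots,f_k$ be interpretations such that $f_i(A_i)$ is true for $1\le i\le k$. Then there is an interpretation $f$ for which $\chi=\bigwedge_{i=1}^k\Diamond_\alpha f(A_i)$ has the following properties.*

(G1) *$\chi$ is true.*

(G2) *If all indices of $B$ are $\ge\alpha$ and $f_i(B)\le\Diamond_\alpha f_i(A_i)$ for $1\le i\le k$, then $f(B)\le\chi$.*

(G3) *If $\alpha<\omega$, then $\chi\wedge f(C)\equiv\chi\wedge f_0(C)$ whenever all indices of $C$ are $>\alpha$. If $\alpha=\omega$, then $\chi\le f(p)$ for every variable $p$.*

*Proof.* Add one more piece to the splitting of Lemma 3: put $\nu_0=\neg\bigwedge_i\mathrm{Con}_\alpha(\sigma_i)$ if $\alpha<\omega$, and $\nu_0=\top$ if $\alpha=\omega$. This piece also has the form $N_0(\bar s,x)$. We want
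$$f(p)=\bigwedge_{i=0}^k\big(\nu_i\vee f_i(p)\big),\tag{1}$$
where $\nu_0,\dots,\nu_k$ are, up to $\equiv$, the pieces for $\sigma_i=f(A_i)$.

Ordinary diagonalization resolves the circularity. For a closed term $t$, let $f^t$ be the interpretation defined by (1) with $\nu_i=N_i(t,x)$. The $A_i$ contain only finitely many variables, so the code of $(f^t(A_1),\dots,f^t(A_k))$ is a primitive recursive function $G(\ulcorner t\urcorner)$. Let $d$ be the primitive recursive function sending the code of a term $u(v)$ to the code of $u(\ulcorner u\urcorner)$. Take $u(v)=G(d(v))$ and $t=u(\ulcorner u\urcorner)$. The value of $t$ is $s=G(\ulcorner t\urcorner)$, and PA proves $t=\bar s$. So $f=f^t$ is as wanted.

By (S3), $\chi\equiv\bigwedge_{i\ge1}\nu_i$. In particular $\chi\le\nu_i$ for $i\ge1$, so (S1) remains valid when the index $0$ is included. By (1) and distributivity,
$$f(p)\vee\nu_i\equiv f_i(p)\vee\nu_i\qquad(0\le i\le k).\tag{2}$$

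Let $i\ge1$. As $\nu_i\in P_\alpha$, Lemma 2(b) extends (2) from variables to all formulas with indices $\ge\alpha$. Applying this to $\Diamond_\alpha A_i$ and using (S2), we get
$$\Diamond_\alpha f_i(A_i)\ \le\ \Diamond_\alpha f(A_i)\vee\nu_i\ \equiv\ \nu_i.\tag{3}$$
The left side is true, so $\nu_i$ is true. This proves (G1).

If $B$ is as in (G2), then (3) gives $f_i(B)\le\nu_i$. Hence $f(B)\le f_i(B)\vee\nu_i\equiv\nu_i$ for each $i\ge1$. This proves (G2).

If $\alpha<\omega$, then $\nu_0\equiv\neg\chi\in P_{\alpha+1}$. By (2) and Lemma 2(b), $f(C)\vee\neg\chi\equiv f_0(C)\vee\neg\chi$ whenever all indices of $C$ are $>\alpha$. Taking the meet with $\chi$ gives (G3). If $\alpha=\omega$, then $\chi\le\nu_i$ for all $i\ge0$, and (G3) follows from (1). ∎

## 4. Completeness

Let $|C|$ be the number of occurrences of diamonds in $C$. Call two formulas *equivalent* if each derives the other. By soundness, equivalent formulas have equivalent values under every interpretation.

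**Lemma 5.** *If all indices of $C$ are $\ge\alpha$, then $C$ is equivalent to a formula*
$$C_0\wedge\Diamond_\alpha C_1\wedge\dots\wedge\Diamond_\alpha C_k\qquad(k\ge0)$$
*in which each index occurs exactly as often as in $C$, and $\alpha$ does not occur in $C_0$. In particular, $|C_i|<|C|$ for $i\ge1$.*

*Proof.* Use induction on $C$. Variables, $\top$, conjunctions and formulas $\Diamond_\alpha D$ are immediate. For $\beta>\alpha$, groups 3–5 show that $\Diamond_\beta(D\wedge\Diamond_\alpha E)$ is equivalent to $\Diamond_\beta D\wedge\Diamond_\alpha E$. Repeated use of this handles $\Diamond_\beta$. ∎

Fix $M<\omega$ and put $I=\{0,\dots,M,\omega\}$. For $\alpha\in I$, let $L_\alpha$ be the set of formulas whose indices all lie in $I$ and are $\ge\alpha$.

**Proposition 6.** *For every $\alpha\in I$ and $A\in L_\alpha$ there is an interpretation $f$ such that $f(A)$ is true and, for all $B\in L_\alpha$:*

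(a) *if $A\nvdash B$, then $f(A)\wedge f(B)\le\Diamond_\alpha f(A)$;*

(b) *if $A\nvdash\Diamond_\alpha B$, then $f(B)\le f(A)\vee\Diamond_\alpha f(A)$.*

*Proof.* We use downward induction on $\alpha$ in the finite set $I$ and, for fixed $\alpha$, induction on $|A|$. By Lemma 5 we may assume that
$$A=A_0\wedge\Diamond_\alpha A_1\wedge\dots\wedge\Diamond_\alpha A_k,$$
where $\alpha$ does not occur in $A_0$. We allow $k=0$, which covers the base of the induction.

For $i\ge1$, let $f_i$ be given by the induction hypothesis for $\alpha$ and $A_i$. If $\alpha<\omega$, let $\beta$ be the next element of $I$, and let $f_0$ be given by the induction hypothesis for $\beta$ and $A_0$. If $\alpha=\omega$, let $f_0$ be arbitrary. Take $f$ and $\chi$ from Lemma 4. We claim that, for $B\in L_\alpha$,
$$A\nvdash\Diamond_\alpha B\quad\Longrightarrow\quad f(B)\le\chi.\tag{4}$$

Suppose $A\nvdash\Diamond_\alpha B$, and let $i\ge1$. Since $A\vdash\Diamond_\alpha A_i$, group 3 shows that $A_i\nvdash\Diamond_\alpha B$ and $A_i\nvdash B$. Using (b) and then (a) for $f_i$, we get
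$$f_i(B)\ \le\ \big(f_i(A_i)\wedge f_i(B)\big)\vee\Diamond_\alpha f_i(A_i)\ \le\ \Diamond_\alpha f_i(A_i).$$
So (4) follows from (G2).

**Case $\alpha=\omega$.** Here $A_0$ has no diamonds, so (G3) gives $f(A)\equiv\chi$. Thus $f(A)$ is true, and (4) becomes
$$A\nvdash\Diamond_\omega B\quad\Longrightarrow\quad f(B)\le f(A).\tag{5}$$
Now reset $f(q)$ to $\bot$ for every variable $q$ that does not occur in $A$. This leaves $f(A)$ unchanged and can only lower $f(B)$. So (5) still holds, and it gives (b).

For (a), suppose $A\nvdash B$. Then $A$ fails to derive some conjunct of $B$ that is a variable $q$ or a formula $\Diamond_\omega C$. By groups 2 and 7, $A$ derives every variable occurring in it. So in the first case $q$ does not occur in $A$, and $f(B)\equiv\bot$. In the second case (5) gives $f(C)\le f(A)$, whence $f(B)\le\Diamond_\omega f(C)\le\Diamond_\omega f(A)$.

**Case $\alpha<\omega$.** By (G3), $f(A)\equiv\chi\wedge f_0(A_0)$, which is true. As $\chi\in P_\alpha$, Lemma 2(a) and (R1) give
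$$\chi\wedge\Diamond_\beta f_0(A_0)\ \le\ \Diamond_\beta f(A)\ \le\ \Diamond_\alpha f(A).\tag{6}$$

We prove (a) and (b) for this $f$ by induction on $|B|$. By Lemma 5 we may assume that $B=B_0\wedge\bigwedge_{j=1}^l\Diamond_\alpha B_j$ with $B_0\in L_\beta$.

Suppose first that $A\nvdash\Diamond_\alpha B_j$ for some $j\ge1$. Then (b) for $B_j$ and Lemma 1 give
$$f(B)\ \le\ \Diamond_\alpha f(B_j)\ \le\ \Diamond_\alpha f(A)\vee\Diamond_\alpha\Diamond_\alpha f(A)\ \equiv\ \Diamond_\alpha f(A).$$
This yields the conclusions of both (a) and (b).

Suppose now that $A\vdash\Diamond_\alpha B_j$ for all $j\ge1$.

(a) If $A\nvdash B$, then $A_0\nvdash B_0$. By (G3), then (a) for $f_0$, then (6),
$$f(A)\wedge f(B)\ \le\ \chi\wedge f_0(A_0)\wedge f_0(B_0)\ \le\ \chi\wedge\Diamond_\beta f_0(A_0)\ \le\ \Diamond_\alpha f(A).$$

(b) If $A\nvdash\Diamond_\alpha B$, then $A_0\nvdash\Diamond_\beta B_0$. Otherwise groups 5 and 6 would give
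$$A\ \vdash\ \Diamond_\beta B_0\wedge\bigwedge_{j=1}^l\Diamond_\alpha B_j\ \vdash\ \Diamond_\beta B\ \vdash\ \Diamond_\alpha B.$$
By (4) and (G3), then (b) for $f_0$, then (6),
$$f(B)\ \le\ \chi\wedge f_0(B_0)\ \le\ \chi\wedge\big(f_0(A_0)\vee\Diamond_\beta f_0(A_0)\big)\ \le\ f(A)\vee\Diamond_\alpha f(A).$$
This completes the induction. ∎

**Proof of (iii)⇒(i).** Suppose $A\nvdash B$. Choose $M$ so that $A,B\in L_0$, and take $f$ from Proposition 6 with $\alpha=0$. Then $f(A)$ is true, hence consistent, and $f(A)\wedge f(B)$ proves $\mathrm{Con}_0(f(A))$. If every theorem of $f(B)$ were a theorem of $f(A)$, then $f(A)$ would prove its own consistency, contrary to Gödel's second theorem. So (iii) fails. This completes the proof of the Theorem. ∎
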